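\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{firstthm}{Theorem \ref{summand}}
\newtheorem*{secondthm}{Theorem \ref{power}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Deep}{Deep}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Hom and Ext, without cutting down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
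Dao, Eghbali and Lyle proved two theorems that detect free modules and free summands over a Noetherian local ring from $\Hom_R(M,N)$ and the vanishing of finitely many $\Ext^i_R(M,N)$. We give short proofs of both by applying one functor, $\Ext^t_R(k,-)$, to the map that evaluates a homomorphism on the generators of $M$. No reduction modulo a regular sequence is needed. The proofs also show that the hypotheses on the depth of $M$ and on the embedded primes of $N$ can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Consider two finitely generated modules $M$ and $N$ over a commutative Noetherian local ring $(R,\m,k)$. Many freeness criteria combine a condition on $\Hom_R(M,N)$ with the vanishing of the first few $\Ext^i_R(M,N)$.

An early instance is due to Vasconcelos \cite{Va}: over a one-dimensional Gorenstein local ring, a maximal Cohen-Macaulay module with free endomorphism ring is free. Another is the work of Huneke and Leuschke \cite{HL} on the Auslander-Reiten conjecture for normal domains. Dao, Eghbali and Lyle \cite{DEL} organized results of this kind around two main theorems, \cite[Theorems 3.6 and 4.7]{DEL}. Related criteria were later obtained by Dey and Ghosh \cite{DG} and by Lyle and Maitra \cite{LM}. The aim of this note is to give simpler proofs of both main theorems of \cite{DEL}.

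The existing arguments pass to depth zero. One chooses a regular sequence, checks that the hypotheses and the formation of $\Hom$ behave well modulo it, argues with socles, and lifts the conclusion. We stay over $R$ and use $\Ext^t_R(k,-)$ in place of the socle. This functor preserves an injection whose cokernel has depth at least $t$, and it kills matrices with entries in $\m$. The device is borrowed from a standard proof of the Auslander-Buchsbaum formula \cite[Theorem 19.1]{Ma}. Beyond it we need only minimal free resolutions and basic facts on length and associated primes. No result of the papers above is used.

Here is the plan. Section \ref{functor} contains the one homological lemma that we need. Section \ref{free} treats free summands. Following \cite{DEL}, write $X\in\Omega\Deep(R)$ if there is an injection $X\to R^m$ whose cokernel has depth at least $\depth R$. Write $X\in\DF(R)$ if there is an injection $R\to X^n$ whose cokernel has depth at least $\depth R$.

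\begin{firstthm}
Put $t=\depth R$. If $N\in\Omega\Deep(R)$, $\Hom_R(M,N)\in\DF(R)$ and $\Ext_R^{1\le i\le t-1}(M,N)=0$, then some composite $M\to N\to R$ is surjective. In particular, $R$ is a direct summand of both $M$ and $N$.
\end{firstthm}

This contains \cite[Theorem 3.6]{DEL}, which also assumes $\depth M\ge t$ and asserts the conclusion for $N$. The proof there rests on eight preparatory statements (Lemmas 2.3--2.5, 2.8--2.10 and 3.1, and Proposition 2.7). For $N=R$, the conclusion for $M$ is \cite[Theorem 3.8]{LM}, whose proof in turn relies on \cite[Lemma 2.10]{DEL}. Closely related statements with no hypothesis on $\depth M$ are proved in \cite[Section 5]{DG} through residually faithful modules. Our proof composes three maps and observes that the resulting column vector has a unit entry.

In Section \ref{powers} the same lemma, followed by a length count, gives the second theorem.

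\begin{secondthm}
Let $N\ne0$, and put $t=\depth N$ and $I=\Ann N$. If $\Ext_R^{1\le i\le t}(M,N)=0$ and $\Hom_R(M,N)\cong N^r$, then $M/IM\cong(R/I)^r$. Moreover, $M\cong R^r$ in each of these cases:
\begin{enumerate}
\item $I=0$;
\item $\Ass R\subseteq\Ass N$ and $\Ext^1_R(M,N)=0$.
\end{enumerate}
\end{secondthm}

This is \cite[Theorem 4.7]{DEL} without its hypotheses $\depth M\ge t$ and $\Ass N=\Min N$. We keep the outline of the original proof: first show that $M$ needs exactly $r$ generators, then that the coefficients of its relations kill $N$. The first step no longer uses regular sequences, and the second no longer uses Matlis duality or Fitting ideals. That the hypothesis on $\depth M$ is unnecessary can also be seen from \cite[Proposition 3.4]{DG}. We know of no earlier version that allows $N$ to have embedded primes.

Two quick applications are recorded in Section \ref{applications}.

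\section{One key functor}\label{functor}

All modules are finitely generated, and $\mu(M)$ is the minimal number of generators of $M$. We use $\depth X=\inf\{i\mid\Ext^i_R(k,X)\ne0\}$, so the zero module has infinite depth. The notation $\Ext_R^{1\le i\le n}(M,N)=0$ means that $\Ext^i_R(M,N)=0$ for $1\le i\le n$, an empty condition if $n\le0$.

Fix an integer $t\ge0$ and set
\[T=\Ext^t_R(k,-).\]
This is an $R$-linear functor whose values are finite-dimensional $k$-vector spaces, and $TX\neq0$ if $\depth X=t$. We use three standard facts. In the first two, $0\to X\to Y\to Z\to0$ is an exact sequence.
\begin{enumerate}
\item[(a)] $\depth X\ge\min\{\depth Y,\ \depth Z+1\}$.
\item[(b)] If $\depth Z\ge t$, then $0\to TX\to TY\to TZ$ is exact.
\item[(c)] If $A\colon N^p\to N^q$ is given by a matrix with entries in $\m$, then $T(A)=0$.
\end{enumerate}
Facts (a) and (b) are read off the long exact sequence of $\Ext_R(k,-)$. Fact (c) holds because $T(A)$ is given by the same matrix and $\m\,TN=0$.

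\begin{lem}\label{key}
Let $\depth N\ge t$, let $x_1,\dots,x_b$ be minimal generators of $M$, and define
\[\varepsilon\colon\Hom_R(M,N)\to N^b,\qquad f\mapsto(f(x_1),\dots,f(x_b)).\]
\begin{enumerate}
\item If $\Ext_R^{1\le i\le t-1}(M,N)=0$, then $T(\varepsilon)$ is injective.
\item If $\Ext_R^{1\le i\le t}(M,N)=0$, then $T(\varepsilon)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=\Hom_R(M,N)$ and $b_0=b$. A minimal free resolution of $M$ gives a complex
\[0\to H\xrightarrow{d_0=\varepsilon}N^{b_0}\xrightarrow{d_1}N^{b_1}\xrightarrow{d_2}\cdots\]
in which $d_1$ has entries in $\m$. It is exact at $H$ and at $N^{b_0}$, and its cohomology at $N^{b_i}$ is $\Ext^i_R(M,N)$ for $i\ge1$. Let $C_i=\coker d_i$. Exactness at $N^{b_i}$ gives an exact sequence
\begin{equation}\label{step}
0\to C_i\to N^{b_{i+1}}\to C_{i+1}\to0,
\end{equation}
and hence $\depth C_i\ge\min\{t,\ \depth C_{i+1}+1\}$ by (a).

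(1) Starting from $\depth C_t\ge0$ and using this inequality $t$ times, we get $\depth C_0\ge t$. By (b), the sequence
\[0\to TH\xrightarrow{T(\varepsilon)}T(N^{b_0})\to TC_0\]
is exact.

(2) Now we may also start from $C_{t+1}$, which gives $\depth C_1\ge t$. By (b) and \eqref{step} with $i=0$, the map $TC_0\to T(N^{b_1})$ is injective. The composite $T(N^{b_0})\to TC_0\to T(N^{b_1})$ is $T(d_1)$, which is zero by (c). So $T(N^{b_0})\to TC_0$ is zero, and $T(\varepsilon)$ is onto.
\end{proof}

\begin{remark}
Counting depths along this complex is also the first step of \cite[Lemma 3.1]{DEL}. Taking dimensions in (2) recovers a formula of Goto and Takahashi \cite[Lemma 2.1]{GT}. They proved it with spectral sequences, and it was reproved with regular sequences in \cite[Proposition 4.1]{DEL} and \cite[Proposition 3.4]{DG}. For $t=0$, the argument for (2) is a familiar socle computation; compare the proof of \cite[Lemma 4.4]{DT}. In the next section it matters that the lemma describes the map $\varepsilon$ itself.
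\end{remark}

\section{When do $M$ and $N$ both have a free summand?}\label{free}

\begin{theorem}\label{summand}
Put $t=\depth R$. If $N\in\Omega\Deep(R)$, $\Hom_R(M,N)\in\DF(R)$ and $\Ext_R^{1\le i\le t-1}(M,N)=0$, then some composite $M\to N\to R$ is surjective. In particular, $R$ is a direct summand of both $M$ and $N$.
\end{theorem}

\begin{proof}
Choose injections $\alpha\colon R\to\Hom_R(M,N)^n$ and $\beta\colon N\to R^m$ whose cokernels have depth at least $t$. Write $\alpha(1)=(f_1,\dots,f_n)$ and $\beta=(g_1,\dots,g_m)$. By (a), $\depth N\ge t$. With $\varepsilon$ and $x_j$ as in Lemma \ref{key}, consider the composite
\[R\xrightarrow{\ \alpha\ }\Hom_R(M,N)^n\xrightarrow{\ \varepsilon^{\oplus n}\ }N^{bn}\xrightarrow{\ \beta^{\oplus bn}\ }R^{mbn}.\]
It is the column vector with entries $g_l(f_i(x_j))$. By (b) and Lemma \ref{key}(1), $T$ takes each of the three maps to an injection. Since $TR\ne0$, it does not kill the composite. By (c), some $g_l(f_i(x_j))$ is a unit. Then $g_lf_i\colon M\to R$ and $g_l\colon N\to R$ are surjective, and so they split.
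\end{proof}

\section{What does $\Hom_R(M,N)\cong N^r$ say about $M$?}\label{powers}

A presentation of $M$ exhibits $\Hom_R(M,N)$ as the kernel of a matrix acting on copies of $N$. We first look at such kernels.

\begin{lem}\label{matrix}
Let $A\colon N^r\to N^c$ be given by a matrix over $R$, and let $J$ be the ideal generated by its entries. If $\ker A\cong N^r$, then $JN=0$.
\end{lem}

\begin{proof}
We may assume $r>0$. Put $L=N^r$, $K=\ker A$ and $Z=(0:_LJ)$. Then $Z\subseteq K$, so $Z=(0:_KJ)$ as well. Any isomorphism $K\to L$ therefore carries $Z$ onto $Z$, and $K/Z\cong L/Z$.

Suppose $L/Z\ne0$, and let $\p$ be minimal in its support. In the exact sequence
\[0\to(K/Z)_\p\to(L/Z)_\p\to(\im A)_\p\to0,\]
the first two modules have the same finite length. Hence $A$ is zero on $N_\p^r$, which means that every entry of $A$ kills $N_\p$. But then $Z_\p=L_\p$, a contradiction. So $L=Z$, that is, $JN=0$.
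\end{proof}

\begin{remark}
Under the hypothesis $\Ass N=\Min N$ of \cite{DEL}, one need not divide by $Z$. At each $\p\in\Ass N$, the modules $K_\p$ and $L_\p$ have the same finite length, so $(\im A)_\p=0$. Thus the submodule $\im A$ of $N^c$ has no associated primes, and is zero.
\end{remark}

\begin{theorem}\label{power}
Let $N\ne0$, and put $t=\depth N$ and $I=\Ann N$. If $\Ext_R^{1\le i\le t}(M,N)=0$ and $\Hom_R(M,N)\cong N^r$, then $M/IM\cong(R/I)^r$. Moreover, $M\cong R^r$ in each of these cases:
\begin{enumerate}
\item $I=0$;
\item $\Ass R\subseteq\Ass N$ and $\Ext^1_R(M,N)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{key}(2) gives $(TN)^r\cong(TN)^{\mu(M)}$. As $0<\dim_kTN<\infty$, we have $\mu(M)=r$. Write $M=R^r/U$, and let $A$ be a $c\times r$ matrix whose rows generate $U$. Then
\[\ker(A\colon N^r\to N^c)\cong\Hom_R(M,N)\cong N^r.\]
By Lemma \ref{matrix} the entries of $A$ lie in $I$, so $U\subseteq IR^r$. This proves $M/IM\cong(R/I)^r$, and with it case (1).

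In case (2), restriction $\Hom_R(R^r,N)\to\Hom_R(U,N)$ is surjective because $\Ext^1_R(M,N)=0$, and it is zero because $U\subseteq IR^r$. Hence $\Hom_R(U,N)=0$. If $U\neq0$, pick $\p\in\Ass U\subseteq\Ass R\subseteq\Ass N$. There are maps
\[U_\p\twoheadrightarrow R_\p/\p R_\p\hookrightarrow N_\p,\]
so $\Hom_R(U,N)_\p\ne0$, a contradiction. Thus $U=0$.
\end{proof}

The closing argument with associated primes is the one that ends the proof of \cite[Lemma 4.6]{DEL}.

\section{Two applications}\label{applications}

Since Theorem \ref{summand} splits a copy of $R$ off $M$, the induction in the proof of \cite[Corollary 3.7]{DEL} becomes unnecessary. A more general form of the next statement is in \cite[Section 5]{DG}.

\begin{cor}
Put $t=\depth R$. If $N\in\Omega\Deep(R)$, $\Ext_R^{1\le i\le t-1}(M,N)=0$, and $\Hom_R(M,N)$ is free and nonzero, then $N$ is free.
\end{cor}

\begin{proof}
A nonzero free module lies in $\DF(R)$, so $R$ is a summand of $M$ by Theorem \ref{summand}. Hence $N\cong\Hom_R(R,N)$ is a summand of the free module $\Hom_R(M,N)$.
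\end{proof}

Our last statement assumes no vanishing of $\Ext$. Part (1) extends \cite[Theorem 4.2]{DEL} from $\dim N=0$ to $\depth N=0$. Part (2) is \cite[Corollary 4.4]{DEL} without the hypothesis $\Ass N=\Min N$. We write $\Fitt_j(M)$ for the $j$th Fitting ideal of $M$.

\begin{cor}
Let $r\ge1$ and $I=\Ann N$.
\begin{enumerate}
\item If $\depth N=0$, then $\Hom_R(M,N)\cong N^r$ if and only if $M/IM\cong(R/I)^r$.
\item For any $N$, if $\Hom_R(M,N)\cong N^r$, then $\Fitt_{r-1}(M)N=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) One direction is Theorem \ref{power} with $t=0$. The other follows from $\Hom_R(M,N)\cong\Hom_{R/I}(M/IM,N)$.

(2) Let $\p\in\Ass N$. By (1) applied over $R_\p$, the module $(M/IM)_\p$ is free of rank $r$ over $(R/I)_\p$. Fitting ideals commute with base change, so $\Fitt_{r-1}(M)_\p\subseteq I_\p$. The submodule $\Fitt_{r-1}(M)N$ of $N$ therefore vanishes at every associated prime of $N$, and so it is zero.
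\end{proof}

\begin{thebibliography}{DEL}

\bibitem[DEL]{DEL} H. Dao, M. Eghbali and J. Lyle, \emph{Hom and Ext, revisited}, J. Algebra \textbf{571} (2021), 75--93. Statements are numbered as in arXiv:1710.05123.

\bibitem[DG]{DG} S. Dey and D. Ghosh, \emph{Finite homological dimension of Hom, vanishing of Ext, and applications to divisor class group}, arXiv:2310.10607.

\bibitem[DT]{DT} S. Dey and R. Takahashi, \emph{On the subcategories of $n$-torsionfree modules and related modules}, arXiv:2101.04465.

\bibitem[GT]{GT} S. Goto and R. Takahashi, \emph{On the Auslander-Reiten conjecture for Cohen-Macaulay local rings}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3289--3296.

\bibitem[HL]{HL} C. Huneke and G. J. Leuschke, \emph{On a conjecture of Auslander and Reiten}, J. Algebra \textbf{275} (2004), 781--790.

\bibitem[LM]{LM} J. Lyle and S. Maitra, \emph{Annihilators of (co)homology and their influence on the trace ideal}, arXiv:2409.04686.

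\bibitem[Ma]{Ma} H. Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem[Va]{Va} W. V. Vasconcelos, \emph{Reflexive modules over Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1349--1355.

\end{thebibliography}

\end{document}
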